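# Hilbert series and homology of the algebra of an arbitrary layered graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retakh, Serconek and Wilson computed the Hilbert series of the algebra $A(\Gamma)$ of a layered graph with a unique minimal vertex. We compute it for every finite acyclic directed graph with a rank function. The formula contains a new term that depends on the fundamental group of the order complex. As a result the series can be transcendental, and it can depend on the characteristic of the field. We also compute all the groups $\operatorname{Tor}^{A(\Gamma)}_{p,j}(k,k)$. For graphs with a unique minimal vertex we determine the cohomology algebra. For layered graphs of this kind we prove that $A(\Gamma)$ is Koszul exactly when $\Gamma$ is Cohen–Macaulay.

## 1. Introduction

Fix a field $k$. All homology has coefficients in $k$, and $h_S(t)$ denotes the Hilbert series of a graded algebra $S$.

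A *generalized layered graph* [RW] is a finite directed graph $\Gamma$, with vertex set $V\neq\emptyset$, together with a function $|\cdot|:V\to\mathbb Z_{\ge0}$ that strictly decreases along edges. Every finite acyclic directed graph admits such a function. The graph is *layered* if the function decreases by exactly $1$ along each edge. Write $v>w$ if there is a nonempty directed path from $v$ to $w$, and put $d(v,w)=|v|-|w|$.

To each edge $e$ from $v$ to $w$ attach the polynomial $1+\sum_{i=1}^{d(v,w)}e_is^i$, where $s$ is a central variable. The algebra $A=A(\Gamma)$ is generated by the symbols $e_i$, with $\deg e_i=i$. Its relations say that the product of these polynomials along a directed path depends only on the endpoints of the path. For layered graphs, the substitution $s=1/\tau$, $e_1=-e$ gives the definition in [GRSW, RSW1].

Let $\Delta$ be the order complex of $(V,>)$, whose simplices are the chains $v_0>\dots>v_p$. The *Möbius polynomial* is
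$$M(t)=\sum_{p\ge 0}\ \sum_{v_0>\dots>v_p}(-1)^p\,t^{d(v_0,v_p)}=\sum_{v\ge w}\mu(w,v)\,t^{d(v,w)}.$$

### Previous results

All of the following assume that $\Gamma$ has a unique minimal vertex.

* The main theorem of Retakh, Serconek and Wilson [RSW1] states that, for layered $\Gamma$,
$$h_A(t)=\frac{1-t}{1-tM(t)}.\tag{1}$$
Retakh and Wilson [RW] extended (1) to generalized layered graphs. This is the most general earlier formula I know of. Its coefficients are interpreted through order homology in [RSW2].
* For layered $\Gamma$, Shelton [Sh] computed Tor and Ext for a degeneration $A'$ of $A$, the associated graded algebra of the rank filtration. He proved that $A'$ is Koszul if and only if $\Gamma$ is Cohen–Macaulay (see also [KS]). He showed by example that the cohomology of $A$ itself can be strictly smaller than that of $A'$.

### New results

We assume throughout that $\Gamma$ is connected as an undirected graph. This loses nothing. In general $A$ is the free product of the algebras $A_i$ of the components, so $h_A^{-1}-1=\sum_i(h_{A_i}^{-1}-1)$, and $\operatorname{Tor}_p$ is additive for $p\ge1$.

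Let $\pi=\pi_1(\Delta)$, let $I$ be the augmentation ideal of the group algebra $k\pi$, and put
$$h_\pi(t)=\sum_{n\ge0}\dim_k(I^n/I^{n+1})\,t^n .$$

**Theorem A.** *For every connected generalized layered graph and every field,*
$$h_A(t)=\frac{1-t}{h_\pi(t)^{-1}-tM(t)}.$$
*In particular, (1) holds if and only if $H_1(\Delta)=0$.*

If $\Gamma$ has a unique minimal vertex, then $\Delta$ is a cone and we recover (1).

Theorem A is the Euler characteristic of a finer statement. Choose a spanning tree $T$ in the $1$-skeleton of $\Delta$. Then $\pi$ has generators $g_{vw}$ for $v>w$, subject to $g_{uv}g_{vw}=g_{uw}$ and to $g_{vw}=1$ for the edges of $T$.

Let $\Delta_{<j}\subseteq\Delta$ be the subcomplex of chains with $d(v_0,v_p)<j$. Such subcomplexes also occur in magnitude homology [Ki]. Let $Q(j)$ be the following finite-dimensional quotient of the bar complex of $k\pi$:
$$Q(j)_0=k,\qquad Q(j)_p=I^{\otimes p}\Big/\sum_{\substack{n_1+\dots+n_p>j\\ n_i\ge1}}I^{n_1}\otimes\dots\otimes I^{n_p}\quad(p\ge1),$$
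$$\partial[z^1|\cdots|z^p]=\sum_{i=1}^{p-1}(-1)^i[z^1|\cdots|z^iz^{i+1}|\cdots|z^p].\tag{2}$$
The classifying map of $\Delta$ induces a chain map
$$\kappa_j:C_*(\Delta_{<j})\to Q(j),\qquad (v_0>\dots>v_p)\mapsto[g_{v_0v_1}-1|\cdots|g_{v_{p-1}v_p}-1],$$
which sends each vertex to $1$. Below, $p$ is the homological degree and $j$ is the internal degree.

**Theorem B.** *For all $p\ge0$ and $j\ge1$,*
$$\operatorname{Tor}^A_{p,j}(k,k)\cong H_p(\operatorname{Cone}\kappa_j).$$
*If $H_1(\Delta)=0$, this reads $\operatorname{Tor}^A_{p,j}(k,k)\cong\widetilde H_{p-1}(\Delta_{<j})$.*

**Theorem C.** *Suppose $\widetilde H_*(\Delta)=0$, as is the case when $\Gamma$ has a unique minimal vertex. Then there is an isomorphism of bigraded algebras*
$$\operatorname{Ext}_A(k,k)\cong\bigoplus_{p,j\ge0}H^p(\Delta,\Delta_{<j}),$$
*where the product on the right is induced by the simplicial cup product.*

The product makes sense because $d(v_0,v_{p+q})=d(v_0,v_p)+d(v_p,v_{p+q})$. Theorems B and C go beyond the results quoted above even in the original setting of [RSW1].

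Section 6 deduces criteria for $A$ to be quadratic or Koszul. Section 7 gives examples, including a graph with three levels for which $h_A$ is transcendental.

### Method and credits

We adjoin free generators to $A$ and find a quadratic Gröbner basis for the resulting algebra. We do not use (1) or the basis theorem of [GRSW]. The weights in Section 3 are those of the rank filtration in [GRSW, RW]. The relations of type (I) below are analogous to those of the free differential algebra on an algebra [GL]. The filtration of the bar complex in Section 4 is the standard one of Priddy [Pr].

## 2. Adjoining free generators

For a power series $b$ in $s$, let $b_n$ be the coefficient of $s^n$, with $b_n=0$ for $n<0$. For a nonnegatively graded algebra $S$, put
$$G(S)=\Big\{1+\sum_{n\ge1}b_ns^n:\ b_n\in S_n\Big\}.$$
This is a group under multiplication.

A *labelling* in $S$ is a family of polynomials $a_{vw}\in G(S)$, indexed by pairs $v>w$, such that
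$$a_{uv}a_{vw}=a_{uw},\qquad \deg_s a_{vw}\le d(v,w).$$
Taking products along paths identifies graded homomorphisms $A\to S$ with labellings in $S$.

For each $m\ge1$ choose a subset $X_m\subset I^m$ that maps bijectively onto a basis of $I^m/I^{m+1}$. It is finite because $\pi$ is finitely generated. Put $X=\bigsqcup_m X_m$, and write $o(x)=m$ for $x\in X_m$.

Let $F$ be the free algebra on the *letters*
$$x_n\quad(x\in X,\ n\ge o(x)),\qquad\qquad f_{v,n}\quad(v\in V,\ n\ge1),$$
where both $x_n$ and $f_{v,n}$ have degree $n$. There are finitely many words of each degree.

For $z\in I$ and $n\ge1$, write $z\equiv\sum_{o(x)\le n}\lambda_xx \pmod{I^{n+1}}$ and put $z_n=\sum\lambda_xx_n\in F$. Thus $z_n$ is linear in $z$ and vanishes for $z\in I^{n+1}$. Set $f_{v,0}=1$. In $F[[s]]$ define
$$z(s)=\sum_{n\ge1}z_ns^n,\qquad q(y,z)=y(s)z(s)-(yz)(s),$$
$$f_v=\sum_{n\ge0}f_{v,n}s^n,\qquad \rho_{vw}=1+(g_{vw}-1)(s).$$
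Expanding $g_{uv}g_{vw}=g_{uw}$ gives
$$\rho_{uv}\rho_{vw}-\rho_{uw}=q(g_{uv}-1,\,g_{vw}-1).\tag{3}$$

For $v>w$, let $a_{vw}\in F[s]$ be the truncation of $f_v\rho_{vw}f_w^{-1}$ to degrees at most $d(v,w)$. Put
$$r_{vw}=a_{vw}f_w-f_v\rho_{vw}.$$
Then $r_{vw,n}=0$ for $n\le d(v,w)$.

Let $B$ be the quotient of $F$ by the following homogeneous *defining relations*:

* **(I)** $q(x,y)_n$, for $x,y\in X$ and $n\ge o(x)+o(y)$;
* **(II)** $r_{vw,n}$, for $v>w$ and $n>d(v,w)$.

The expression $q(y,z)_n$ is bilinear in $y,z\in I$, and it vanishes when $y\in I^i$, $z\in I^m$ and $i+m>n$. Hence every $q(y,z)_n$ is a linear combination of relations of type (I).

**Lemma 1.** *Let $Y$ be the free algebra with one generator in each positive degree. Then $B\cong A*Y$ as graded algebras. Under this isomorphism the polynomials $a_{vw}$ correspond to the universal labelling in $A$.*

*Proof.* We compare graded homomorphisms into an arbitrary $S$.

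A graded homomorphism $F\to S$ amounts to a family $f_v\in G(S)$ together with a linear map $\lambda:I\to\prod_{n\ge1}S_ns^n$ such that $\lambda(I^n)\subseteq s^nS[[s]]$ for all $n$. Relations (I) say that $\lambda$ is multiplicative, and then the condition on $\lambda(I^n)$ is automatic. Multiplicative maps $\lambda$ correspond to group homomorphisms $\rho:\pi\to G(S)$ through $\rho(g)=1+\lambda(g-1)$. Relations (II) say that
$$a_{vw}=f_v\,\rho(g_{vw})\,f_w^{-1}$$
is a polynomial of degree at most $d(v,w)$.

Fix a vertex $v_*$. A homomorphism $B\to S$ thus gives a labelling $(a_{vw})$ and an element $f_{v_*}\in G(S)$.

Conversely, suppose a labelling and $f_{v_*}$ are given. There is a unique way to choose the other $f_v$ so that $f_v=a_{vw}f_w$ along the edges of $T$. The elements $f_v^{-1}a_{vw}f_w$ then satisfy the defining relations of $\pi$, so they define $\rho$.

These constructions are mutually inverse and natural in $S$. Since $Y$ represents the functor $G$, the Yoneda lemma finishes the proof. ∎

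The standard formulas for free products [PP, Ch. 3, §1] now give
$$h_B^{-1}=h_A^{-1}-\frac t{1-t},\tag{4}$$
$$\dim\operatorname{Tor}^B_{p,j}(k,k)=\dim\operatorname{Tor}^A_{p,j}(k,k)+\delta_{p,1}\qquad(j\ge1).\tag{5}$$

## 3. A Gröbner basis

Order $\mathbb Z^2$ lexicographically. For $v\in V$ and $n\ge0$ put
$$\nu(v,n)=\Big(n,\ n|v|-\binom n2\Big).$$
Give the letter $f_{v,n}$ the *size* $\nu(v,n)$, and give each letter $x_n$ the size $(0,0)$. The size of a word is the sum of the sizes of its letters. Direct calculation shows that, for $i,m\ge0$,
$$\nu(v,i)+\nu(w,m)=\nu(v,i+m)-\big(0,\ m\,(d(v,w)-i)\big).\tag{6}$$
For $m\ge1$, the left side is therefore smaller than $\nu(v,i+m)$ if $i<d(v,w)$, and equal to it if $i=d(v,w)$.

Fix a total order on the letters in which letters of higher degree are larger. Compare words first by degree, then by size, then by length, and finally lexicographically from the left. This is a well-order compatible with multiplication.

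**Lemma 2.** *Let $v>w$ and $d=d(v,w)$.*

1. *For $0\le n\le d$, we have $a_{vw,n}=f_{v,n}+(\text{words of size}<\nu(v,n))$.*
2. *For $n>d$, the relation $r_{vw,n}$ is monic with leading word $f_{v,d}f_{w,n-d}$. This word has size $\nu(v,n)$.*
3. *The relation $q(x,y)_n$ is monic with leading word $x_{n-o(y)}\,y_{o(y)}$.*

*Proof.* Every word of $(f_v\rho_{vw})_n$ other than $f_{v,n}$ has a size whose first coordinate is less than $n$. For $n\le d$ we have
$$a_{vw,n}=(f_v\rho_{vw})_n-\sum_{i<n}a_{vw,i}f_{w,n-i},$$
so part 1 follows from (6) by induction on $n$.

For $n>d$, part 1 and (6) give
$$r_{vw,n}=f_{v,d}f_{w,n-d}-f_{v,n}+(\text{words of size}<\nu(v,n)).$$
The two displayed words have the same size, and the first is longer. This proves part 2.

Part 3 follows from $q(x,y)_n=\sum_{i=o(x)}^{n-o(y)}x_iy_{n-i}-(xy)_n$. ∎

Call these leading words *obstructions*. They all have length two, and distinct defining relations have distinct obstructions. A word is *normal* if no two consecutive letters form an obstruction.

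**Proposition 3.** *The normal words form a basis of $B$.*

*Proof.* We use Bergman's diamond lemma [Be]. Suppose $W=l_1l_2l_3$, where $l_1l_2$ and $l_2l_3$ are the leading words of defining relations $R$ and $R'$. We must write $Rl_3-l_1R'$ as a linear combination of products $UR''U'$ with leading word smaller than $W$. Here $U,U'$ are words and $R''$ is a defining relation. Obstructions of types (I) and (II) have no letters in common, so there are two cases.

**Type (I).** Here $W=x_my_bz_c$, with $x,y,z\in X$, $b=o(y)$ and $c=o(z)$. In $F[[s]]$ we have
$$q(x,y)\,z(s)-x(s)\,q(y,z)=q(x,yz)-q(xy,z).$$
Take the coefficient of $s^{m+b+c}$. On the left we get
$$\sum_{i\ge0}\Big(q(x,y)_{m+b-i}\,z_{c+i}-x_{m-i}\,q(y,z)_{b+c+i}\Big).$$
The term $i=0$ is $Rl_3-l_1R'$. For $i>0$, each nonzero product has a leading word of length three that starts with $x_{m-i}$, so it is smaller than $W$. On the right we get a linear combination of relations of type (I). Their leading words have size $(0,0)$ and length two, so they too are smaller than $W$.

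**Type (II).** Here $W=f_{u,d}f_{v,e}f_{w,l}$, where $u>v>w$, $d=d(u,v)$, $e=d(v,w)$ and $l\ge1$. Put
$$D=d+e=d(u,w),\qquad c=a_{uv}a_{vw}-a_{uw}.$$
Then $c$ is a polynomial in $s$ of degree at most $D$. Expanding the definitions gives an identity in $F[[s]]$:
$$c\,f_w=r_{uv}\rho_{vw}+a_{uv}r_{vw}-r_{uw}+f_u(\rho_{uv}\rho_{vw}-\rho_{uw}).\tag{7}$$

Let $L_n$ be the span of the products $UR''U'$ of degree $n$ whose leading word has size less than $\nu(u,n)$. We compute the coefficient of $s^n$ on the right of (7) modulo $L_n$.

* In $r_{uv}\rho_{vw}$, the terms $r_{uv,i}\,\rho_{vw,n-i}$ with $i<n$ lie in $L_n$.
* In $a_{uv}r_{vw}$, everything except $f_{u,d}\,r_{vw,n-d}$ lies in $L_n$, by Lemma 2 and (6).
* The last summand contributes an element of $L_n$. Indeed, by (3) it contributes a combination of products of some $f_{u,i}$, with $i<n$, and a relation of type (I).

Therefore
$$\sum_{i\le\min(n,D)}c_i\,f_{w,n-i}\equiv r_{uv,n}+f_{u,d}\,r_{vw,n-d}-r_{uw,n}\pmod{L_n}.\tag{8}$$

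We claim that
$$c_n\equiv r_{uv,n}\pmod{L_n}\qquad\text{for }0\le n\le D.\tag{9}$$
For such $n$, the right side of (8) is just $r_{uv,n}$. If (9) holds for all $i<n$, then (6), applied to $u>w$, shows that $c_if_{w,n-i}\in L_n$ for $i<n$. So (9) follows by induction.

Now take $n=D+l$ in (8). By (9) and (6), the terms with $i<D$ lie in $L_n$, and $c_Df_{w,l}\equiv r_{uv,D}f_{w,l}$. Hence
$$r_{uv,D}\,f_{w,l}-f_{u,d}\,r_{vw,e+l}\equiv r_{uv,n}-r_{uw,n}\pmod{L_n}.$$
The left side is $Rl_3-l_1R'$. The word $W$ has size $\nu(u,n)$, so the products spanning $L_n$ have leading words smaller than $W$. The leading words of $r_{uv,n}$ and $r_{uw,n}$ have the same size as $W$ but are shorter, so they are also smaller. ∎

## 4. Proof of Theorem A

Call a nonempty word *critical* if every two consecutive letters form an obstruction. In particular, single letters are critical. By Lemma 2, the critical words of degree $j\ge1$ form two families.

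* **Type (I).** For each $p\ge1$ and each $(x^1,\dots,x^p)\in X^p$ with $\sum_i o(x^i)\le j$, there is one word of length $p$:
$$x^1_n\,x^2_{o(x^2)}\cdots x^p_{o(x^p)},\qquad n=j-\sum_{i\ge2}o(x^i).$$
* **Type (II).** For each simplex $v_0>\dots>v_p$ of $\Delta_{<j}$, there is one word of length $p+1$:
$$f_{v_0,d(v_0,v_1)}\cdots f_{v_{p-1},d(v_{p-1},v_p)}\,f_{v_p,\,j-d(v_0,v_p)}.$$

Let $\operatorname{Bar}(B)_j$ be the part of internal degree $j$ of the complex $\bigoplus_pB_+^{\otimes p}$, with differential as in (2). Its homology is $\operatorname{Tor}^B_{*,j}(k,k)$. By Proposition 3, it has a basis of tensors $[U_1|\cdots|U_p]$ of nonempty normal words. Call $U_1\cdots U_p$ the *underlying word* of such a tensor.

In $B$, a word that is not normal equals a linear combination of smaller normal words. So the order on underlying words gives a finite filtration of $\operatorname{Bar}(B)_j$ by subcomplexes. Let $\operatorname{gr}_W$ be the subquotient belonging to the word $W$.

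**Lemma 4.** *If $W=l_1\cdots l_p$ is critical, then $\operatorname{gr}_W$ is one-dimensional, spanned by $[W]:=[l_1|\cdots|l_p]$. Otherwise $\operatorname{gr}_W$ is acyclic.*

*Proof.* A basis element of $\operatorname{gr}_W$ is a placement of bars between the letters of $W$. A bar is required in the middle of each obstruction and is optional in every other position. The differential deletes optional bars, with sign $(-1)^i$ for the $i$-th bar.

If $W$ is critical, there are no optional positions. Otherwise, suppose the first optional position follows the $i$-th letter. Define a map that inserts a bar there with sign $(-1)^i$, and is zero if that bar is already present. This map is a contracting homotopy. ∎

Since $h_B^{-1}=\sum_p(-1)^p(h_B-1)^p$, the coefficient of $t^j$ in $h_B^{-1}$ is the Euler characteristic of $\operatorname{Bar}(B)_j$. By Lemma 4 and the list of critical words,
$$
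\begin{aligned}
h_B^{-1}&=1+\frac1{1-t}\sum_{p\ge1}(-1)^p(h_\pi-1)^p+\frac t{1-t}\sum_{v_0>\dots>v_p}(-1)^{p+1}t^{d(v_0,v_p)}\\
&=1+\frac{h_\pi^{-1}-1-tM}{1-t}.
\end{aligned}
$$
By (4), $h_A^{-1}=(h_\pi^{-1}-tM)/(1-t)$.

Finally, $h_\pi=1$ if and only if $I=I^2$, and $I/I^2\cong H_1(\Delta)$. This proves Theorem A. ∎

## 5. Proofs of Theorems B and C

Fix $j\ge1$. Put $\overline Q=Q(j)/Q(j)_0$, and let $\bar\kappa:C_*(\Delta_{<j})\to\overline Q$ be induced by $\kappa_j$. Its cone $K$ is given by
$$K_p=\overline Q_p\oplus C_{p-1}(\Delta_{<j}),\qquad\partial(z,\sigma)=(\partial z+\bar\kappa\sigma,\,-\partial\sigma).$$
We construct a quasi-isomorphism $K\to\operatorname{Bar}(B)_j$.

### The chain map

Define $\theta:\overline Q\to\operatorname{Bar}(B)_j$ by
$$\theta[z^1|\cdots|z^p]=\sum_{\substack{n_1+\dots+n_p=j\\n_i\ge1}}[z^1_{n_1}|\cdots|z^p_{n_p}].$$
It is well defined because $z_n=0$ for $z\in I^{n+1}$. It is a chain map by relations (I).

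For $b^1,\dots,b^p\in G(B)$ put
$$\langle b^1|\cdots|b^p\rangle=\sum_{\substack{n_1+\dots+n_p=j\\n_i\ge1}}[b^1_{n_1}|\cdots|b^p_{n_p}].$$
This is zero when $p=0$. The identity $(b-1)(b'-1)=(bb'-1)-(b-1)-(b'-1)$ gives
$$
\begin{aligned}
\partial\langle b^1|\cdots|b^p\rangle={}&\langle b^2|\cdots|b^p\rangle+\sum_{i=1}^{p-1}(-1)^i\langle b^1|\cdots|b^ib^{i+1}|\cdots|b^p\rangle\\
&+(-1)^p\langle b^1|\cdots|b^{p-1}\rangle .
\end{aligned}\tag{10}
$$
This is the boundary formula in the nerve of the group $G(B)$.

For a simplex $\sigma=(v_0>\dots>v_p)$ of $\Delta$ define
$$\alpha(\sigma)=\langle a_{v_0v_1}|\cdots|a_{v_{p-1}v_p}\rangle,\qquad\beta(\sigma)=\langle\rho_{v_0v_1}|\cdots|\rho_{v_{p-1}v_p}\rangle,$$
$$\eta(\sigma)=\sum_{i=0}^p(-1)^i\langle a_{v_0v_1}|\cdots|a_{v_{i-1}v_i}|f_{v_i}|\rho_{v_iv_{i+1}}|\cdots|\rho_{v_{p-1}v_p}\rangle .$$
In $G(B)$ we have
$$a_{uv}a_{vw}=a_{uw},\qquad\rho_{uv}\rho_{vw}=\rho_{uw},\qquad a_{vw}f_w=f_v\rho_{vw}.$$
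Thus $a$ and $\rho$ are functors from the poset to $G(B)$, and $f$ is a natural transformation between them. By (10), $\eta$ is the associated prism operator, so
$$\partial\eta+\eta\partial=\beta-\alpha\qquad\text{on }C_*(\Delta).\tag{11}$$

On $C_*(\Delta_{<j})$ we have $\beta=\theta\bar\kappa$. We also have $\alpha=0$ there, because the degrees of the polynomials $a_{v_iv_{i+1}}$ add up to at most $d(v_0,v_p)<j$. Hence
$$\Theta:K\to\operatorname{Bar}(B)_j,\qquad\Theta(z,\sigma)=\theta z+\eta\sigma$$
is a chain map.

**Lemma 5.** *The map $\Theta$ is a quasi-isomorphism.*

*Proof.* The complex $K$ has a basis consisting of the tensors $[x^1|\cdots|x^p]$ with $x^i\in X$, $p\ge1$ and $\sum o(x^i)\le j$, together with the simplices of $\Delta_{<j}$. By Section 4, this basis is indexed by the critical words of degree $j$. We claim that the basis element indexed by $W$ maps to
$$\pm[W]+(\text{tensors with smaller underlying word}).$$

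For type (I), the largest term in $\theta[x^1|\cdots|x^p]$ is the one in which $n_1$ is as large as possible. That term is $[W]$.

For type (II), let $\sigma=(v_0>\dots>v_p)$. By (6), its critical word $W$ has size $\nu(v_0,j)$. Expand the entries of $\eta(\sigma)$ as combinations of words in $F$. Reducing these words to normal form afterwards cannot increase their sizes.

A summand of $\eta(\sigma)$ with $i<p$ involves a coefficient of positive degree of some $\rho_{vw}$. The sizes of its underlying words therefore have first coordinate less than $j$.

The summand with $i=p$ is $(-1)^p$ times the sum of the tensors
$$[a_{v_0v_1,n_0}|\cdots|a_{v_{p-1}v_p,n_{p-1}}|f_{v_p,n_p}],$$
where $\sum n_m=j$, all $n_m\ge1$, and $n_m\le d(v_m,v_{m+1})$ for $m<p$. By Lemma 2, and by (6) applied from right to left, each underlying word has size at most
$$\sum_m\nu(v_m,n_m)\le\nu(v_0,j).$$
The size $\nu(v_0,j)$ is attained only when $n_m=d(v_m,v_{m+1})$ for all $m<p$ and the word $f_{v_m,n_m}$ is chosen from each entry. That term is $[W]$, which proves the claim.

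It follows that $\Theta$ is injective. For the induced filtration, the subquotient of its image belonging to $W$ is all of $\operatorname{gr}_W$ if $W$ is critical, and is zero otherwise. By Lemma 4, the cokernel of $\Theta$ has a finite filtration with acyclic subquotients, so it is acyclic. ∎

### Proof of Theorem B

There is an exact sequence of finite-dimensional complexes
$$0\to k\to\operatorname{Cone}\kappa_j\to K\to0,$$
with $k$ in degree $0$. Since $\kappa_j$ sends a vertex to $1$, we have $H_0(\operatorname{Cone}\kappa_j)=0$. The long exact sequence then gives
$$\dim H_p(K)=\dim H_p(\operatorname{Cone}\kappa_j)+\delta_{p,1}.$$
Together with Lemma 5 and (5), this proves the first assertion.

If $H_1(\Delta)=0$, then $I=I^n$ for all $n\ge1$. So $Q(j)=k$ and $\kappa_j$ is the augmentation. Its cone is the augmented chain complex of $\Delta_{<j}$, shifted by one. ∎

### Proof of Theorem C

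Now $X=\emptyset$, so $\overline Q=0$ and $\beta=0$. By Lemma 5, $\eta$ induces isomorphisms
$$H_{p-1}(\Delta_{<j})\to\operatorname{Tor}^B_{p,j}(k,k).$$
The coefficients of the $a_{vw}$ lie in $A$, so $\alpha$ defines a chain map
$$\alpha_j:C_*(\Delta,\Delta_{<j})\to\operatorname{Bar}(A)_j.$$
By (11), for a relative cycle $z$, the cycles $\alpha z$ and $-\eta\partial z$ are homologous in $\operatorname{Bar}(B)_j$. Since $\Delta$ is acyclic, the map $z\mapsto\partial z$ identifies $H_p(\Delta,\Delta_{<j})$ with $\widetilde H_{p-1}(\Delta_{<j})$. Hence $\alpha_j$ is injective on homology. By Theorem B the dimensions agree, so $\alpha_j$ is a quasi-isomorphism.

Let $\alpha_0:C_*(\Delta)\to k$ be the augmentation, which is also a quasi-isomorphism.

The algebra $\operatorname{Ext}_A(k,k)$ is the cohomology of the graded dual of the bar complex, with the concatenation product [PP, Ch. 1, §1]. Let $\xi$ and $\xi'$ be cochains of bidegrees $(p,i)$ and $(q,j)$. The definition of $\alpha$ gives
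$$(\xi\xi')\big(\alpha_{i+j}(v_0>\dots>v_{p+q})\big)=\xi\big(\alpha_i(v_0>\dots>v_p)\big)\;\xi'\big(\alpha_j(v_p>\dots>v_{p+q})\big).$$
So the maps dual to the $\alpha_j$ take concatenation to the cup product. ∎

## 6. Quadratic and Koszul algebras

A layered graph is *Cohen–Macaulay* if, for all $v>w$, the order complex of the open interval $(w,v)$ has reduced homology only in its top degree $d(v,w)-2$. As usual, $\widetilde H_{-1}(\emptyset)=k$.

**Corollary 6.** *Let $\Gamma$ be a connected layered graph with $H_1(\Delta)=0$.*

1. *$A$ is quadratic if and only if $H_1(\Delta_{<3})=0$.*
2. *$A$ is Koszul if and only if $\Delta$ is acyclic and $\Gamma$ is Cohen–Macaulay.*

*Proof.* (1) The algebra $A$ is generated in degree one. By Theorem B, it is quadratic if and only if $H_1(\Delta_{<j})=0$ for all $j\ge3$. Each edge $v>w$ of $\Delta_{<j}$ lies in the simplex of $\Delta_{<j}$ spanned by a directed path from $v$ to $w$. The edges of that path lie in $\Delta_{<2}$. Hence $H_1(\Delta_{<3})\to H_1(\Delta_{<j})$ is surjective for $j\ge3$, and the claim follows.

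(2) We have $\dim\Delta_{<j}\le j-1$. By Theorem B, $A$ is therefore Koszul if and only if
$$\widetilde H_{p-1}(\Delta_{<j})=0\qquad\text{for all }0\le p<j.\tag{12}$$
Deleting the two ends of a chain gives, for $j\ge1$,
$$H_p(\Delta_{<j+1},\Delta_{<j})\cong\bigoplus_{v>w,\ d(v,w)=j}\widetilde H_{p-2}\big((w,v)\big).$$
So $\Gamma$ is Cohen–Macaulay exactly when these relative groups vanish for all $p<j$.

Assume (12). Taking $j$ large shows that $\Delta$ is acyclic. For $p<j$, both outer terms of the exact sequence
$$\widetilde H_p(\Delta_{<j+1})\to H_p(\Delta_{<j+1},\Delta_{<j})\to\widetilde H_{p-1}(\Delta_{<j})$$
vanish. So $\Gamma$ is Cohen–Macaulay.

Conversely, if $\Gamma$ is Cohen–Macaulay, the exact sequences of triples give $H_p(\Delta,\Delta_{<j})=0$ for $p<j$. If $\Delta$ is also acyclic, this is (12). ∎

In particular, for a layered graph with a unique minimal vertex, $A$ is Koszul if and only if $\Gamma$ is Cohen–Macaulay. The "if" direction was known [KS, Sh].

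Combined with [Sh, Theorem 1.2], the "only if" direction shows that Koszulity of $A$ implies Koszulity of $A'$. For uniform graphs this implication is asserted without proof in [RSW2]. It does not follow from the spectral sequence of the filtration, and Shelton [Sh, §1] leaves open whether all numerically Koszul examples with $A'$ non-Koszul also have $A$ non-Koszul. Corollary 6 shows that they do.

## 7. Examples

### Complete layered graphs

In [RSW1] the Hilbert series of the complete layered graph $\mathbf C[m_n,\dots,m_0]$ is computed for $m_0=1$. For $n\ge2$ and arbitrary positive $m_i$, the complex $\Delta$ is a join of at least three nonempty discrete sets, so it is simply connected. Thus (1) holds for all these graphs.

For $\mathbf C[2,2,2]$ we have $M=6-8t+4t^2$, and so
$$h_A^{-1}=1-5t+3t^2-\frac{t^3}{1-t}.$$
Here $\Delta_{<j}=\Delta\cong S^2$ for $j\ge3$. Theorem B gives $\operatorname{Tor}^A_{3,j}(k,k)\cong k$ for every $j\ge3$.

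### Dependence on the characteristic

Consider a finite connected two-dimensional simplicial complex with $n_0$ vertices, $n_1$ edges and $n_2$ triangles. Let $\Gamma$ be the Hasse graph of its nonempty faces. This graph has three levels, so $A$ is quadratic. The complex $\Delta$ is the barycentric subdivision, and
$$M=n_0+n_1(1-2t)+n_2(1-3t+3t^2).$$
Every finitely presented group arises as $\pi$ in this way.

For the six-vertex triangulation of $\mathbb{RP}^2$ we have $M=31-60t+30t^2$ and $\pi=\mathbb Z/2$. Thus $h_\pi=1+t$ in characteristic $2$, and $h_\pi=1$ otherwise. Theorem A gives
$$h_A^{-1}=\begin{cases}1-30t+30t^2,&\operatorname{char}k\ne2,\\[4pt]1-30t+30t^2-\dfrac t{1-t^2},&\operatorname{char}k=2.\end{cases}$$

### A transcendental Hilbert series

**Corollary 7.** *There is a layered graph with three levels such that, in characteristic zero, $h_A(t)$ is transcendental over $\mathbb Q(t)$.*

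*Proof.* We use a variant of Baumslag's group, and his commutation argument [Ba]. Write $a^b=b^{-1}ab$. Choose a graph as in the previous example with
$$\pi=\big\langle a,b,c\ \big|\ [b,c]=[a,a^b]=[a,a^{b^2}]=1,\ \ a^c=a\,(a^b)^{-1}a^{b^2}\big\rangle .$$
Put $a_i=a^{b^i}$ for $i\in\mathbb Z$. Suppose that $a_i$ and $a_{i'}$ commute whenever $|i-i'|\le n$, where $n\ge2$. This holds for $n=2$.

Conjugating $[a_0,a_{n-1}]=1$ by $c$ shows that $a_0a_1^{-1}a_2$ commutes with $a_{n-1}a_n^{-1}a_{n+1}$. The elements $a_1,\dots,a_n$ are central in $\langle a_0,\dots,a_{n+1}\rangle$, so $[a_0,a_{n+1}]=1$. Conjugating by powers of $b$ completes the inductive step. Hence $N_0=\langle a_i:i\in\mathbb Z\rangle$ is abelian.

The normal closure $N$ of $a$ is the increasing union of the groups $c^mN_0c^{-m}$, so it is abelian too. It is a cyclic module over the domain
$$\Lambda=\mathbb Z[b^{\pm1},c^{\pm1}]/(c-1+b-b^2)=\mathbb Z[b^{\pm1},(1-b+b^2)^{-1}].$$
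The homomorphism $\pi\to\Lambda\rtimes\mathbb Z^2$ with $a\mapsto1\in\Lambda$ is therefore an isomorphism.

In $\Lambda$ we have $c-1=b(b-1)$. So for $n\ge2$ the $n$-th term of the lower central series of $\pi$ is $(b-1)^{n-1}\Lambda$. Since $\Lambda/(b-1)\cong\mathbb Z$, the lower central quotients have ranks $3,1,1,\dots$

By Quillen's theorem [Qu], in characteristic zero $\bigoplus_n I^n/I^{n+1}$ is the enveloping algebra of the graded Lie algebra of lower central quotients, tensored with $k$. The Poincaré–Birkhoff–Witt theorem then gives $h_\pi^{-1}=(1-t)^2\phi(t)$, where $\phi(t)=\prod_{n\ge1}(1-t^n)$. By Theorem A,
$$h_A(t)^{-1}=(1-t)\prod_{n\ge1}(1-t^n)-\frac{tM(t)}{1-t}.$$

It remains to see that $\phi$ is transcendental. As $t\to1^-$, we have $\phi(t)=O((1-t)^m)$ for every $m$. If $\phi$ were algebraic, there would be a relation $\sum_ip_i(t)\phi(t)^i=0$ with polynomials $p_i$ and $p_0\ne0$. Then $p_0$ would vanish to infinite order at $t=1$, which is impossible. ∎
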